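# Symmetry protected flow in adapting neural networks: exact scaling of the distance to target points and an exponentially small stability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance between an orbit of a slow–fast system and its target points separates adiabatic from non-adiabatic motion. Wernecke, Sándor and Gros found numerically that a symmetric three-neuron network stays non-adiabatic down to remarkably small adaption rates. We prove a sharp form of this effect for cosine-coupled networks of $N\gg1$ neurons of the same type, at every supercritical gain. We obtain the full scaling function of the distance along the traveling wave, from its linear onset to the non-adiabatic plateau. The wave loses stability at an adaption rate asymptotic to a constant times $e^{-4\kappa N}$, and we determine both $\kappa$ and the constant. Symmetry protection is thus exponentially strong in the network size. It ends while the orbit is still far from its target points.

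## I. Introduction

Fixed points of recurrent networks are a standard model of stored neural states [2]. Slow intrinsic adaption turns them into transient states, which the activity visits in succession [3]. Singular perturbation theory describes such motion for a fixed system and sufficiently slow adaption [4]. It does not say how slow the adaption of a given network has to be.

### A. Adiabatic and non-adiabatic regimes

Wernecke, Sándor and Gros [1] approached this question through *target points*. The target point $\mathbf x_{\rm T}(t)$ is the limit reached from $\mathbf x(t)$ when the slow variables are frozen at time $t$. The motion is adiabatic if the distance $d(t)=|\mathbf x(t)-\mathbf x_{\rm T}(t)|$ scales on average with the adaption rate $\epsilon$. It is non-adiabatic if $d$ stays on a plateau.

For three symmetrically coupled neurons they observed a non-adiabatic traveling wave, which is lost abruptly near $\epsilon=6\cdot10^{-5}$. They checked that a wave ansatz is consistent with the symmetry. The plateau, the stability and the threshold were found by simulation.

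### B. Moving bumps on rings

Moving activity profiles are well known in continuum ring models [5–7]. The closest analysis is that of Park and Ermentrout [8]. They reduce a neural field with weak, leaky adaption to a phase equation with memory and an imposed pinning force. Imposed wells also appear in [9], and the break-up of a ring of fixed points in finite networks is discussed in [10, 11].

The thresholds of [1] have no leak, which makes stability delicate. For a single harmonic, the leading-order dynamics is an equation studied by Benaïm and Gauthier [12]. It has a first integral, so its rotating solutions are only neutrally stable. To our knowledge, neither the scaling function of $d$ nor the finite-size stability threshold has been derived before.

### C. Networks with $N$ sites

We derive both, with control of all errors as $N\to\infty$ and $\epsilon\to0$ at arbitrary relative rates. Two classical ideas enter. The poles of an analytic function fix the error of its equidistant sums [13], which here gives the pinning force. A quadratic form of Krein type decides which way perturbations move a neutral eigenvalue [14].

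## II. Theory — Traveling waves in a symmetric network

### A. The $N$-neuron system

We use the equations of [1],

$$
\dot x_i=-x_i+\sum_{j=1}^N w_{ij}y_j,\qquad \dot b_i=2a\epsilon\,(y_i-\tfrac12),\qquad y_i=\frac1{1+e^{a(b_i-x_i)}},\tag{1}
$$

with the weights

$$
w_{ij}=\frac{2w}N\cos(\theta_i-\theta_j),\qquad \theta_j=\frac{\pi j}N .
$$

For $N=w=3$ these are the couplings $w_{12}=w_{23}=1$, $w_{13}=-1$ of [1], except that we keep the diagonal. We fix $a,w>0$ with $g=aw/4>1$, and write $M=2N$ and $\delta=a^2\epsilon/2$.

Let $x_i^*=\frac12\sum_jw_{ij}$, $X_i=\frac a2(x_i-x_i^*)$ and $B_i=\frac a2(b_i-x_i^*)$. The component of $\mathbf X$ orthogonal to the plane $X_j=R\sin(\psi-\theta_j)$ decays as $e^{-t}$. On this plane,

$$
\begin{aligned}
\dot R&=\mathcal F:=-R+\frac{2g}N\sum_j\sigma_j\sin(\psi-\theta_j),\\
\dot\psi&=\mathcal V:=\frac{2g}{NR}\sum_j\sigma_j\cos(\psi-\theta_j),\\
\dot B_j&=\delta\sigma_j,\qquad \sigma_j=\tanh\big(R\sin(\psi-\theta_j)-B_j\big).
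\end{aligned}\tag{2}
$$

### B. The activity profile

Brackets $\langle\cdot\rangle$ denote the mean over $\psi\in[0,2\pi]$, and the indices $k,n$ are always odd. The function $2g\langle\tanh(r\sin)\sin\rangle/r$ decreases from $g$ to $0$, so it equals $1$ at a unique $r>0$. Put

$$
S=\tanh(r\sin\psi)=2\sum_{k>0}s_k\sin k\psi,\qquad D=1-S^2=\sum_{j\ \rm even}D_je^{ij\psi}.
$$

Let $\Sigma$ be the mean-free primitive of $S$. The normalized autocorrelation of $S$ is

$$
C(\varphi)=\sum_{k>0}c_k\cos k\varphi,\qquad c_k=\frac{2s_k^2}{\langle S^2\rangle}.
$$

It decreases strictly on $[0,\pi]$, with $C(0)=1$ and $C(\pi/2)=0$ (Appendix A). We also need

$$
\kappa=\operatorname{arsinh}\frac\pi{2r},\qquad \eta=\frac{8g}{r^2}e^{-\kappa M},\qquad \Omega=\frac{2g\langle S^2\rangle}{r^2}.
$$

### C. Symmetries

Equations (2) are invariant under

$$
(\psi,B_1,\dots,B_N)\mapsto(\psi+\pi/N,-B_N,B_1,\dots,B_{N-1}).\tag{3}
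$$

For $N=3$ this is the rotational symmetry of [1].

By a *wave* we mean a rotating solution with $\dot\psi>0$ on which $R$ is a $\pi/N$-periodic function of $\psi$ and $B_j=B(\psi-\theta_j)$. The profile $B$ is antiperiodic: $B(\psi+\pi)=-B(\psi)$. We also require $|R-r|+|B|\le\Delta$, where $\Delta>0$ is a small constant depending only on $g$.

## III. Results

### A. Scaling law and threshold

The natural unit of the adaption rate is

$$
\epsilon_N=\frac{2\eta^2}{a^2\Omega}=\frac{64\,g}{a^2r^2\langle S^2\rangle}\,e^{-4\kappa N}.\tag{4}
$$

Stability is governed by the two functions

$$
G(\nu)=\sum_{k>0}\frac{k^2c_k}{\nu^2-k^2},\qquad \Gamma(\nu)=\sum_{k>0}\frac{\chi_k}{\nu^2-k^2},
$$

where

$$
\chi_k=s_k\Big(\sinh k\kappa+\frac{D_{k-1}-D_{k+1}}{2D_2}\sinh\kappa\Big)>0 .
$$

Both decrease from $+\infty$ to $-\infty$ on each interval $(k,k+2)$, $k>0$. Let $\zeta_k$ be the zero of $\Gamma$ there, and set

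$$
G_*=\sup_{k>0}G(\zeta_k),\qquad \epsilon_c=\frac{\sqrt{G_*}}{1-G_*}\,\epsilon_N .\tag{5}
$$

The number $G_*$ depends only on $g$. Appendix A shows that $0<G_*<0.93$ for every $g>1$.

**Theorem.** *For every $\iota\in(0,1)$ there are $N_0$ and $\epsilon_0>0$ such that the following holds for all $N\ge N_0$ and $0<\epsilon\le\epsilon_0$.*

*(i) A wave exists if $\epsilon\ge\iota\epsilon_N$.*

*(ii) On every wave and at all times,*

$$
\Big|\frac{d(t)}{d_\infty}-\sqrt{1-\cos\varphi}\,\Big|\le\iota,\qquad d_\infty=\frac{2r\sqrt N}a,\tag{6}
$$

*where $\varphi\in(0,\pi/2)$ is the solution of*

$$
\frac{\sqrt{1-C(\varphi)^2}}{C(\varphi)^2}=\frac\epsilon{\epsilon_N}.\tag{7}
$$

*(iii) Every wave is an exponentially stable limit cycle of (1) if $\epsilon\ge(1+\iota)\epsilon_c$. Every wave is unstable if $\iota\epsilon_N\le\epsilon\le(1-\iota)\epsilon_c$.*

It suffices to prove these claims along arbitrary sequences with $N\to\infty$ and $\epsilon\to0$. All limits below refer to such a sequence, and we pass to subsequences freely.

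### B. Dynamics of the wave

**Proposition 1.** *For any sequence of waves there are speeds $h\to0$ such that, with $m=\eta/h$ and $\xi=h+1/N$,*

$$
\begin{gathered}
\dot\psi=hv,\qquad v=1+m\sin M\psi+O(\xi),\\
B=h\big(\Sigma/\Omega+O(\xi)\big),\qquad R-r=O\big(h(m+\xi)\big).
\end{gathered}\tag{8}
$$

*Along a subsequence, $m\to m_0\in[0,1]$ and*

$$
\alpha:=\frac\delta{h^2}\to\frac{\sqrt{1-m_0^2}}\Omega,\qquad \frac\epsilon{\epsilon_N}\to\frac{\sqrt{1-m_0^2}}{m_0^2}\in[0,\infty].\tag{9}
$$

*If $\epsilon/\epsilon_N$ is bounded away from zero, waves exist for all sufficiently late members of the sequence.*

The proof is in Appendix B and gives part (i). The parameter $m$ compares the pinning by the discrete sites with the push exerted by the thresholds.

### C. Distance between trajectory and target points

Freeze the thresholds when the wave has phase $\psi_0$. By (8), (B1) and (B2), the frozen flow stays in an annulus $|R-r|\le O(h)$, where

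$$
\dot\psi/h=C(\psi-\psi_0)+m\sin M\psi+O(\xi).\tag{10}
$$

In the plane, this is the gradient flow of the analytic function $R^2/2-(2g/N)\sum_j\ln\cosh(X_j-B_j)$. Bounded orbits of analytic gradient flows converge [15], so the target point exists.

Let $\varphi_0\in[0,\pi/2]$ solve $C(\varphi_0)=m_0$, and fix a small $\vartheta>0$. For late members of the sequence, (10) has three consequences.

- The velocity is positive for $0\le\psi-\psi_0\le\varphi_0-\vartheta$.
- It is positive on a ray with $\sin M\psi=1$ and $-\vartheta<\psi-\psi_0<0$.
- It is negative on a ray with $\sin M\psi=-1$ and $\varphi_0+\vartheta<\psi-\psi_0<\varphi_0+2\vartheta$.

The orbit is trapped between the two rays and cannot stop in the first range. Its target therefore has phase $\psi_0+\varphi_0+o(1)$ and radius $r+o(1)$, uniformly in $\psi_0$.

Distances in $\mathbf x$ are $\sqrt{2N}/a$ times distances in the plane with polar coordinates $(R,\psi)$. Hence $d/d_\infty\to\sqrt{1-\cos\varphi_0}$. By (9), the solution of (7) tends to $\varphi_0$. This proves (ii).

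### D. Stable and unstable waves

Write the nontrivial Floquet multipliers of a wave in (2) as $e^{2\pi\lambda}$. The exponents are labeled as in Appendix C, with $|\operatorname{Im}\lambda|\le N$. By complex conjugation we may assume $\operatorname{Im}\lambda\le0$.

**Proposition 2.** *Let $m_0<1$, and consider exponents with $\operatorname{Re}\lambda\ge-1$.*

*(a) If $|\lambda|\to\infty$, then eventually $\operatorname{Re}\lambda<0$.*

*(b) If $\lambda$ converges, its limit is $-i\nu$ with $\nu>1$ and $G(\nu)=1-m_0^2$. There are constants $\gamma_0,\gamma_1>0$ such that*

$$
\operatorname{Re}\lambda=-h\big[\gamma_0+\gamma_1Nm^2\,\Gamma(\nu)+o(1+Nm^2)\big].\tag{11}
$$

*(c) For every root $\nu>1$ of $G(\nu)=1-m_0^2$, there are exponents converging to $-i\nu$.*

The proof occupies Appendices C–E. By monotonicity, the root $\nu\in(k,k+2)$ gives $\Gamma(\nu)$ the sign of $1-m_0^2-G(\zeta_k)$.

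If $\epsilon\ge(1+\iota)\epsilon_c$, then (9) gives $1-m_0^2>G_*$, so $\Gamma(\nu)>0$ at every root. Parts (a) and (b) exclude any sequence of exponents with $\operatorname{Re}\lambda\ge0$. The directions transverse to the plane also contract, so the wave is exponentially stable.

If $\iota\epsilon_N\le\epsilon\le(1-\iota)\epsilon_c$, then $0<1-m_0^2<G_*$. Hence $Nm^2\to\infty$, and some root has $\Gamma(\nu)<0$. Parts (c) and (b) give an exponent with $\operatorname{Re}\lambda>0$. This proves (iii). ∎

## IV. Discussion and Conclusions

The two regimes of [1] are the two ends of one scaling function. For $\epsilon\ll\epsilon_N$, the function defined by (7) is linear:

$$
\sqrt{1-\cos\varphi}\sim\Big(2\sum_{k>0}k^2c_k\Big)^{-1/2}\frac\epsilon{\epsilon_N}.
$$

For $\epsilon\gg\epsilon_N$ it tends to $1$, and the target point runs a quarter turn ahead of the state. The wave then has speed $\sqrt{\Omega\delta}$, which lies between the fast and the slow rate.

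Since $\epsilon_0$ does not depend on $N$, the stable plateau covers a number of decades proportional to $N$. About $\ln(1/\epsilon)/(4\kappa)$ neurons thus suffice to keep an attractor non-adiabatic at any small $\epsilon$. At the threshold, $C(\varphi)^2=1-G_*<1$. Stability is therefore lost at a distance comparable to $d_\infty$, in line with the abrupt transition seen in [1].

The theorem is asymptotic in $N$ and keeps the self-couplings, so it does not compute the three-neuron value $6\cdot10^{-5}$. The error in (6) is additive, so it gives no rate for $\epsilon\to0$ at fixed $N$. Which attractor takes over below $\epsilon_c$ remains open.

## Appendix A: Fourier coefficients of the profile

Let $\sinh\kappa_l=(2l+1)\pi/(2r)$, so that $\kappa_0=\kappa$. The identities

$$
\tanh x=\sum_{l\ge0}\frac{2x}{x^2+(l+\frac12)^2\pi^2},\qquad
\frac{\sin\psi}{\sin^2\psi+\sinh^2\kappa_l}=\frac2{\cosh\kappa_l}\sum_{k>0}e^{-k\kappa_l}\sin k\psi
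$$

give, with $s_\infty=2/(r\cosh\kappa)$,

$$
s_k=\frac2r\sum_{l\ge0}\frac{e^{-k\kappa_l}}{\cosh\kappa_l}=s_\infty e^{-k\kappa}\big(1+O(e^{-k(\kappa_1-\kappa)})\big)>0.\tag{A1}
$$

Next, $D=\prod_l(1+\sin^2\psi/\sinh^2\kappa_l)^{-2}$ is a product of Poisson kernels. Their coefficient sequences on the even integers are positive, symmetric and nonincreasing in $|j|$. Convolution preserves this property, because such sequences are mixtures of indicators of centered intervals. Thus $D_0\ge D_2\ge\dots>0$.

From $S'=rD\cos$ and $r=2gs_1$ we obtain

$$
\begin{gathered}
ks_k=\tfrac r2(D_{k-1}+D_{k+1}),\qquad 2g\langle D\cos^2\rangle=g(D_0+D_2)=1,\\
\gamma:=1-2g\langle D\sin^2\rangle=2gD_2>0 .
\end{gathered}\tag{A2}
$$

In particular, $ks_k$ is nonincreasing and $k^2c_k\le c_1\le1$.

*Monotonicity of $C$.* Put $H=\tanh(r\cos)$. For $0<\varphi<\pi$, the derivative $C'(\varphi)$ is a positive multiple of

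$$
\int_0^\pi H'(\psi)\,[H(\psi-\varphi)-H(\psi+\varphi)]\,d\psi<0 .
$$

*Bounds on $\chi_k$.* The series (A1) samples the decreasing function $e^{-k\operatorname{arsinh}t}/\sqrt{1+t^2}$ at spacing $2\sinh\kappa$. Comparison with its integral yields

$$
\max\Big\{1,\frac1{2k\tanh\kappa}\Big\}\le\frac{s_ke^{k\kappa}}{s_\infty}\le1+\frac1{2k\tanh\kappa}.
$$

Since $\tanh k\kappa\le k\tanh\kappa\le k\kappa$, it follows that

$$
1-e^{-1}\le 2s_k\sinh(k\kappa)/s_\infty\le\tfrac32 .
$$

The second term of $\chi_k$ is nonnegative, and for $k\ge3$ it is at most $1/6$ of the first. So the $\chi_k$ lie between two positive constants, and $\chi_n\le2.77\,\chi_k$ for all $n\ge3$, $k\ge1$.

*Bounds on $G_*$.* For $\nu\in(k,k+2)$ let

$$
P=\sum_{0<n\le k}\frac1{\nu^2-n^2},\qquad Q=\sum_{n>k}\frac1{n^2-\nu^2}.
$$

Then $P$ decreases, $Q$ increases, and $P-Q=-\frac\pi{4\nu}\tan\frac{\pi\nu}2$. At $\nu=k+1$,

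$$
P=Q=\sum_{l\ge1}\frac1{(2l-1)(2k+2l+1)}\le\frac13 .
$$

Hence $\min(P,Q)\le1/3$ on the whole interval.

At $\nu=\zeta_k$, the equation $\Gamma=0$ gives $P\le2.77\,Q$ and $Q=O(P)$. The first bound implies $G(\zeta_k)\le P\le2.77/3<0.93$. The second implies $Q=O(1)$, and so

$$
G(\zeta_k)\ge c_1(k+2)^{-2}-O(k^2c_{k+2})>0
$$

for large $k$, by (A1).

## Appendix B: Traveling waves

For $\pi$-periodic $F$ let $\Pi F(\psi)=N^{-1}\sum_jF(\psi-\theta_j)$. This is the orthogonal projection onto the harmonics divisible by $M$. By (A1), $\Pi(S\sin)=s_1+O(\eta)$ and

$$
\Pi(S\cos)=(s_{M-1}+s_{M+1})\sin M\psi+O(\eta^2).
$$

Put $T=D\sin$ and $z=|R-r|+\max_j|B_j|$. Taylor expansion of (2) gives, uniformly in $N$,

$$
\mathcal F=-\gamma(R-r)-\frac{2g}N\sum_jT(\psi-\theta_j)B_j+O(\eta+z^2+z/N),\tag{B1}
$$

$$
\mathcal V=\eta\sin M\psi-\frac{2g}{r^2N}\sum_jS'(\psi-\theta_j)B_j+O(\eta/N+z^2+z/N).\tag{B2}
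$$

Let $R$ and $\tau\ge0$ be continuous and $\pi/N$-periodic, with $\langle\tau\rangle=1$. For small $\ell>0$, the equation

$$
B'=\ell\tau\sigma,\qquad \sigma=\tanh(R\sin\psi-B),
$$

has a unique antiperiodic solution. It is the fixed point of the contraction $B\mapsto\frac\ell2\int_{\psi-\pi}^\psi\tau\sigma$. Since $\tau-1$ has a primitive of size $O(1/N)$,

$$
B=\ell\,\big[\Sigma+O(\max|R-r|+\ell+1/N)\big].\tag{B3}
$$

If $R-r=O(\ell+\eta)$, then (B2) and $\langle S'\Sigma\rangle=-\langle S^2\rangle$ give

$$
\mathcal V=\Omega\ell+\eta\sin M\psi+O\big((\ell+\eta)(\ell+\eta+1/N)\big).\tag{B4}
$$

*Shape of a wave.* Every wave has this form, with $\ell=\delta\langle1/\mathcal V\rangle$ and $\ell\tau=\delta/\mathcal V$. Integrating $B'$ over $[\pi/4,3\pi/4]$ shows that $\ell=O(\Delta)$. At the extrema of $R$ we have $\mathcal F=0$, so (B1) gives $R-r=O(\ell+\eta)$ if $\Delta$ is small. Positivity of (B4) then forces $\eta=O(\ell)$.

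If $\ell$ stayed away from zero, (B4) would give $\mathcal V\ge\Omega\ell/2$. Then $\ell^2\le2\delta/\Omega\to0$, a contradiction. Hence $h:=\Omega\ell\to0$.

Now (B3) and (B4) give the formulas for $B$ and $v$ in (8). The bound on $R-r$ follows from (B1) at the extrema of $R$, because $\langle T\Sigma\rangle=0$ by parity. Positivity of $v$ gives $m_0\le1$. Finally,

$$
\Omega\alpha=1/\langle1/v\rangle\to\sqrt{1-m_0^2},
$$

where Fatou's lemma covers $m_0=1$. Since $\epsilon/\epsilon_N=\Omega\alpha/m^2$, this proves (9).

For $m_0<1$ we also have $R'=O(\xi)$. Indeed, $\ddot R=\mathcal F_R\dot R+\mathcal F_\psi\dot\psi+O(\delta)$, with $\mathcal F_R=-\gamma+O(\xi)$ and $\mathcal F_\psi=O(\xi)$. At the extrema of $\dot R$ this gives $\dot R=O(h\xi)$.

*Existence.* Define $h_1>\eta$ by $h_1\sqrt{h_1^2-\eta^2}=\Omega\delta$. Then $h_1\to0$. If $\epsilon/\epsilon_N$ is bounded away from zero, then $m_1=\eta/h_1\le1-2\vartheta$ for a fixed $\vartheta>0$.

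Consider the closed convex set of triples $(\ell,\tau,R)$ as above with

$$
|\Omega\ell/h_1-1|\le\vartheta,\qquad |R-r|\le K_1h_1,\qquad \tau\le K_2,\qquad \operatorname{Lip}R\le K_2 .
$$

Each triple determines $B$, $\mathcal F$ and $\mathcal V$, and (B4) gives $\vartheta h_1/2\le\mathcal V\le2h_1$. Define its image $(\tilde\ell,\tilde\tau,\tilde R)$ as follows.

- $\tilde\ell$ is the admissible value nearest to $\delta\langle1/\mathcal V\rangle$.
- $\tilde\tau=\mathcal V^{-1}/\langle\mathcal V^{-1}\rangle$.
- $\tilde R$ is the periodic solution of $\mathcal V\tilde R'+\gamma(\tilde R-r)=\mathcal F+\gamma(R-r)$.

By (B1), the last right-hand side is eventually bounded by $K_0h_1$, with $K_0$ independent of $K_1$ and $K_2$. The maximum principle gives $|\tilde R-r|\le K_0h_1/\gamma$, and hence $|\tilde R'|\le4K_0/\vartheta$. Also $\tilde\tau\le4/\vartheta$. The set is therefore invariant for suitable $K_1,K_2$.

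For fixed $N$ and $\epsilon$, the map is continuous and its image is uniformly Lipschitz. Schauder's theorem provides a fixed point. With $t=\Omega\ell/h_1$,

$$
\frac{\Omega\delta}{h_1}\langle1/\mathcal V\rangle=\sqrt{\frac{1-m_1^2}{t^2-m_1^2}}+o(1).
$$

This is below $1$ at $t=1+\vartheta$ and above $1$ at $t=1-\vartheta$. So $\ell$ is interior at the fixed point, $\ell=\delta\langle1/\mathcal V\rangle$, and the fixed point is a wave. ∎

## Appendix C: Floquet exponents

### 1. The eigenvalue problem

Let $m_0<1$ and use $\psi$ as time. Consider the map that follows the flow through the angle $\pi/N$ and then undoes (3). Its $M$-th power is the return map. Write the eigenvalues of its derivative at the wave as $e^{\pi\lambda/N}$, with $|\operatorname{Im}\lambda|\le N$.

They correspond to perturbations $e^{\lambda\psi}\rho(\psi)$ of $R$, $e^{\lambda\psi}\beta(\psi-\theta_j)$ of $B_j$, and $e^{\lambda\psi}p(\psi)$ of $\delta/\mathcal V$. Here $\rho$ and $p$ are $\pi/N$-periodic and $\beta$ is antiperiodic. With $L=\lambda+\partial_\psi$, $u=\rho\sin-\beta$ and $\tilde D=1-\sigma^2$, the linearization of (2) is

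$$
\begin{aligned}
L\beta&=\sigma p+h\alpha\tilde Du/v,\\
hvL\rho-R'v^2p/\alpha&=-\rho+2g\,\Pi(\tilde Du\sin),\\
hv\rho-Rv^2p/\alpha&=2g\,\Pi(\tilde Du\cos).
\end{aligned}
$$

We use $(F_1,F_2)=\langle F_1\bar F_2\rangle$ and its norm. Remainders involving the perturbation are measured in this norm. Put

$$
U=\frac{(R-r)\sin-B}h,\qquad \mu=\frac{rRv^2}{2g\alpha},\qquad Z=\Pi(S'\sin).
$$

Expanding $\sigma=\tanh(r\sin+hU)$ gives

$$
\begin{aligned}
L\beta&=Sp+hf,& f&=DUp+\alpha Du/v+O(h),\\
\mu p&=\Pi(S'\beta)-Z\rho+hq,& q&=\tfrac{rv}{2g}\rho-\Pi(D'Uu)+O(h),\\
(hvL+\gamma)\rho&=-2g\,\Pi(T\beta)+O(\xi).
\end{aligned}\tag{C1}
$$

All remainders are linear in $(\beta,\rho,p)$.

Let $e_N=s_\infty e^{-\kappa M}$, which is a constant multiple of $\eta=hm$. By (A1),

$$
Z=2Me_N\big(\sinh\kappa\,\sin M\psi+O(1/N)\big).\tag{C2}
$$

The weight $W=\mu^{-1}/\langle\mu^{-1}\rangle=\sum_lW_le^{iMl\psi}$ is real. We have

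$$
\langle(1+m\sin)^{-2}\rangle=(1-m^2)^{-3/2},\qquad \langle\sin\,(1+m\sin)^{-2}\rangle=-m(1-m^2)^{-3/2}.
$$

Therefore

$$
W_0=1,\qquad W_1=im+O(\xi),\qquad \langle\mu^{-1}\rangle\to\frac1{\langle S^2\rangle(1-m_0^2)}.\tag{C3}
$$

### 2. Estimates for eigenfunctions

Testing against $\rho/v$ shows that $hvL+\gamma$ has a uniformly bounded inverse for $\operatorname{Re}\lambda\ge-1$. Hence $\|\rho\|+\|p\|=O(\|\beta\|)$, and we normalize $\|\beta\|=1$. Then $\|L\beta\|=O(\|p\|+h)$, so $\operatorname{Re}\lambda=\operatorname{Re}(L\beta,\beta)$ is bounded.

Let $k_*\in[1,N]$ be an odd integer nearest to $-\operatorname{Im}\lambda$. Write $\beta=\sum_n\beta_ne^{in\psi}=\beta_{k_*}e^{ik_*\psi}+\tilde\beta$. Since $|\lambda+in|\ge|n-k_*|/2$,

$$
\|\tilde\beta\|+\|(\partial_\psi-ik_*)\tilde\beta\|=O(\|p\|+h).\tag{C4}
$$

In particular $\|\beta'\|=O(k_*)$, so $\Pi(T\beta)=\langle T\beta\rangle+O(k_*/N)$. The last line of (C1) then gives

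$$
\rho=-\langle T\beta\rangle/D_2+O(k_*\xi).\tag{C5}
$$

On mean-free $\pi/N$-periodic functions, $\partial_\psi-ik_*$ has an inverse of norm at most $1/N$. So the mean-free part of $\Pi(S'\tilde\beta)$ is $O((\|p\|+h)/N)$. The second line of (C1) becomes

$$
p=W\big(A+A'\beta_{k_*}e^{iM\psi}\big)+O(\|p\|/N+h+N\eta),\tag{C6}
$$

where

$$
A=\langle\mu^{-1}\rangle\langle S'\beta\rangle,\qquad A'=\langle\mu^{-1}\rangle(M-k_*)s_{M-k_*}\in\mathbb R .
$$

In particular, $p=AW+O(\xi)$.

*Large exponents.* Suppose $|\lambda|\to\infty$, so that $k_*\to\infty$. By (C4), $\langle S'\tilde\beta\rangle=O((\|p\|+h)/k_*)$. Together with (C6) and the monotonicity of $ks_k$, this gives

$$
\begin{gathered}
A=\langle\mu^{-1}\rangle k_*s_{k_*}\beta_{k_*}+o(\|p\|+h),\\
\|p\|=O(k_*s_{k_*}+h+N\eta)\to0 .
\end{gathered}\tag{C7}
$$

Hence $\tilde\beta\to0$ and $|\beta_{k_*}|\to1$. It follows that $\Pi(T\beta)\to0$ and $\rho\to0$.

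*Bounded exponents.* Suppose $\lambda\to-i\nu$. Then $\beta$ converges uniformly and weakly in $H^1$ along a subsequence. Also $A\to A_\infty$, and $p$ converges weakly to $A_\infty$. The limit satisfies

$$
\beta'-i\nu\beta=A_\infty S,\qquad \langle S'\beta\rangle=(1-m_0^2)\langle S^2\rangle A_\infty .
$$

If $A_\infty=0$, then $\beta$ is a single harmonic orthogonal to $S'$, which (A1) excludes. So $A_\infty\ne0$, and (A1) also shows that $\nu$ is not an odd integer. Thus the limit is

$$
\beta=A_\infty(Y'+i\nu Y),\qquad Y=2\sum_{k>0}\frac{s_k\sin k\psi}{\nu^2-k^2},\tag{C8}
$$

and $G(\nu)=1-m_0^2$. The imaginary part of this equation forces $\nu^2$ to be real. Since $G<0$ for $\nu^2<1$, we get $\nu>1$. By (C5),

$$
\rho\to-i\nu A_\infty\hat\rho,\qquad \hat\rho=\frac{\langle TY\rangle}{D_2}=\sum_{k>0}\frac{s_k(D_{k-1}-D_{k+1})}{D_2(\nu^2-k^2)}.\tag{C9}
$$

*Proof of part (c).* Let $\lambda$ range over a small disc around $-i\nu$. In the second line of (C1), replace $\Pi(S'\beta)$ by $1+\Pi(S'\beta)-\langle S'\beta\rangle$. For $(p,\beta,\rho)\in L^2\times H^1\times L^2$, the resulting system is an $O(\xi)$ perturbation of the triangular system

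$$
p=\mu^{-1},\qquad \beta=L^{-1}(Sp),\qquad \rho=-2g(hvL+\gamma)^{-1}\Pi(T\beta).
$$

It therefore has a unique solution, which is bounded and analytic in $\lambda$. This solution solves (C1) whenever $\langle S'\beta\rangle=1$. But $\langle S'\beta\rangle\to G(i\lambda)/(1-m_0^2)$ locally uniformly. Hurwitz's theorem gives exponents converging to $-i\nu$.

### 3. An identity for the real part

Let $j(n)\in(-N,N]$ be congruent to $n$ modulo $M$, and define $Je^{in\psi}=j(n)e^{in\psi}$. The operator $J$ is self-adjoint and satisfies $\|J\beta\|\le\|\beta'\|$. It commutes with $L$ and with multiplication by $\pi/N$-periodic functions. With $s_{-n}=-s_n$,

$$
JS=-iS'-ME,\qquad E=-i\sum_n\frac{n-j(n)}M\,s_ne^{in\psi}.
$$

Pair the first line of (C1) with $J\beta$, and eliminate $\Pi(S'\beta)$ by the second line. Because $(p,\mu p)$ is real, we obtain the exact identity

$$
\operatorname{Re}\lambda\;(J\beta,\beta)=hI_0+I_1,\tag{C10}
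$$

where

$$
I_0=\operatorname{Re}(f,J\beta)-\operatorname{Im}(p,q),\qquad I_1=\operatorname{Im}(p,Z\rho)-M\operatorname{Re}(pE,\beta).
$$

Put $\Lambda=h(1+Nm^2)$. Note that $Me_Nm$ is a constant multiple of $hNm^2$.

For large exponents, $J\beta=k_*(\beta+o(1))$ and $f=-\alpha D\beta/v+o(1)$. Hence $(J\beta,\beta)\sim k_*$ and $I_0\sim-k_*\langle\alpha D/v\rangle$. Appendix E shows that

$$
I_1=-Me_Nm\,k_*s_\infty\langle\mu^{-1}\rangle+o(k_*\Lambda).\tag{C11}
$$

So $\operatorname{Re}\lambda\le-c\Lambda$ for some $c>0$, which proves (a).

For bounded exponents, $J\beta$ converges weakly to $A_\infty(\nu Y'-iY'')$. Hence

$$
(J\beta,\beta)\to2\nu|A_\infty|^2\langle Y'^2\rangle>0 .
$$

Appendix E shows that

$$
I_1=-4Me_Nm\,\nu|A_\infty|^2\,\Gamma(\nu)+o(\Lambda).\tag{C12}
$$

If $m_0>0$, then $hI_0=O(h)=o(\Lambda)$, and (11) holds with any $\gamma_0$. If $m_0=0$, then $I_0$ has a negative limit by Appendix D. This proves (b).

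## Appendix D: Damping on the plateau

Let $m_0=0$ and $\lambda\to-i\nu$. By homogeneity we may take $A_\infty=1$. Then $v\to1$, $p\to1$, $\alpha\to1/\Omega$ and $U\to-\Sigma/\Omega$. With $\hat Y=Y+\hat\rho\sin$, we have the strong limits

$$
\Omega f\to-D(\Sigma+Y'+i\nu\hat Y),\qquad
\Omega q\to-i\nu\Big(\frac{\Omega r\hat\rho}{2g}+\langle D'\Sigma\hat Y\rangle\Big).
$$

Here $\langle D'\Sigma Y'\rangle$ has dropped out by parity. Integration by parts gives

$$
\langle D'\Sigma\hat Y\rangle=-\langle DS\hat Y\rangle-\langle D\Sigma Y'\rangle+\frac{\Omega r\hat\rho}{2g}.
$$

Since $Y''=S-\nu^2Y$, it follows that

$$
\frac\Omega\nu\lim I_0=-\langle DY'^2\rangle+\langle D\hat Y(2S-\nu^2Y)\rangle-\frac{\Omega r\hat\rho}g .
$$

Introduce the positive form

$$
[F_1,F_2]=\langle DF_1F_2\rangle+\langle TF_1\rangle\langle TF_2\rangle/D_2 .
$$

Then $\langle D\hat YF_2\rangle=[Y,F_2]$, and (A2) gives $[Y,\sin]=\hat\rho/(2g)$. Put $K=\Omega r=\langle S^2\rangle/s_1$ and $F=S/K-\sin$. We obtain

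$$
\frac\Omega\nu\lim I_0=-\langle DY'^2\rangle-\nu^2[Y,Y]+2K[Y,F]\le-\langle DY'^2\rangle+\frac{K^2}{\nu^2}[F,F].
$$

The relation $G(\nu)=1$ reads $r\langle DY'\cos\rangle=\langle S^2\rangle$. By Cauchy–Schwarz and (A2), $\langle DY'^2\rangle\ge K^2\langle D\cos^2\rangle$. As $\nu>1$, the limit of $I_0$ is negative once we show

$$
[F,F]\le\tfrac56\langle D\cos^2\rangle.\tag{D1}
$$

By symmetry, all means can be taken over $[0,\pi/2]$. There $\hat S=S/\tanh r$ satisfies $\sin\le\hat S\le1$. Bessel's inequality gives $K\ge2s_1\ge\tanh r$. Chebyshev's integral inequality gives $s_1\ge\frac2\pi\langle|S|\rangle$, and so $K\le\frac\pi2\tanh r$. Consequently

$$
-\tfrac12\sin\le F\le\hat S(1-\sin)\le\hat S\cos .
$$

The measure $D\cos\psi\,d\psi$ is proportional to $d\hat S$, and $\cos$ decreases with $\hat S$. Chebyshev's inequality thus gives $\langle D\hat S^2\cos^2\rangle\le\frac13\langle D\cos^2\rangle$. Since also $\langle D\sin^2\rangle\le\langle D\cos^2\rangle$,

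$$
\langle DF^2\rangle\le(\tfrac14+\tfrac13)\langle D\cos^2\rangle .
$$

Next, $\langle SF\rangle=0$, and $F$ changes sign once, from positive to negative. The ratio $T/S=2\sin/\sinh(2r\sin)$ decreases. Hence $\langle TF\rangle\ge0$. Chebyshev's inequality also gives $\langle DS\sin\rangle\le D_0s_1$, so

$$
\langle TF\rangle\le\frac{D_0s_1}K-\frac{D_0-D_2}2\le\frac{D_2}2 .
$$

Thus $\langle TF\rangle^2/D_2\le D_2/4\le\frac14\langle D\cos^2\rangle$. This proves (D1). ∎

## Appendix E: Contribution of the discrete sites

It remains to prove (C11) and (C12). Call a contribution to $I_1/M$ *negligible* if it is $o(k_*\Lambda/N)$. We have $e_N\asymp hm$, $N^2\eta\to0$ and $m\le(1+Nm^2)/\sqrt N$. So terms of the following sizes are negligible:

$$
O(e_Nk_*\xi\log N),\qquad o(e_Nk_*m),\qquad O(Nhe^{-\kappa N}).
$$

*The radial term.* By (C2), (C3), (C5) and (C6),

$$
\frac{(p,Z\rho)}M=2e_Nm\sinh\kappa\;\frac{A\,\overline{\langle T\beta\rangle}}{D_2}+O(e_Nk_*\xi).
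$$

For large exponents this is negligible. For bounded exponents, (C9) gives, up to negligible terms,

$$
\frac{\operatorname{Im}(p,Z\rho)}M=-2e_Nm\,\nu|A_\infty|^2\hat\rho\sinh\kappa .\tag{E1}
$$

*Nonresonant terms of $(pE,\beta)$.* Write $n=k+Ml$ with $-N<k\le N$, and $p=\sum_lp_le^{iMl\psi}$. Up to a negligible remainder of norm $O(e^{-3\kappa N})$,

$$
(pE)_n=-i\,(s_{M+k}\,p_{l-1}+s_{M-k}\,p_{l+1}).\tag{E2}
$$

For bounded exponents we call all $n$ nonresonant. For large exponents we call all $n\ne k_*$ nonresonant. In both cases $|\lambda+in|\ge c(1+|n-k_*|)$ for these $n$, and we substitute

$$
\beta_n=\frac{(Sp)_n+hf_n}{\lambda+in}.
$$

The term $hf_n$ contributes $O(he^{-\kappa N})$. For fixed $k$, both $(pE)_n$ and $(Sp)_n+is_kp_l$ have $\ell^2$-norm $O(e^{-\kappa(M-|k|)})$ in $l$. Replacing $(Sp)_n$ by $-is_kp_l$ therefore costs

$$
O(e_N)\sum_ke^{-2\kappa(N-|k|)}\max_l|\lambda+in|^{-1}.
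$$

This is $O(e_N/N)$ for $k_*\le N/2$ and $O(e_N)$ otherwise, so it is negligible. What remains is the sum over nonresonant $n$

$$
\sum_n\frac{s_k\,\bar p_l\,(s_{M+k}p_{l-1}+s_{M-k}p_{l+1})}{\bar\lambda-in}.\tag{E3}
$$

Since $s_ks_{M\pm k}=O(e_N)$, this quadratic form in $p$ has norm $O(e_N\log N)$. It is thus negligible if $k_*>N/2$. Assume now that $k_*\le N/2$. By the same bound we may replace $p$ by $AW$. The terms with $k=N$ are $O(e_N/N)$ and can be dropped.

For $l\ne0$, substitute $(k,l)\to(-k,-l)$ in the first summand of (E3). With $z_l=\bar W_lW_{l+1}$ and $W_{-l}=\bar W_l$, these terms become

$$
|A|^2\sum_{l\ne0,\ |k|<N}s_ks_{M-k}\Big(\frac{z_l}{\bar\lambda-in}-\frac{\bar z_l}{\bar\lambda+in}\Big).
$$

The bracket is purely imaginary at $\lambda=0$, and $|n|>N$. Its real part is therefore $O(k_*|z_l|/N^2)$. Since $\sum_l|z_l|=O(1)$, the real part of the sum is $O(e_Nk_*/N)$, which is negligible.

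By (A1) and (C3), the terms with $l=0$ equal, up to negligible errors,

$$
2e_Nm|A|^2\sum_{k}\frac{i\,s_k\sinh k\kappa}{\bar\lambda-ik}.
$$

The factor $s_k\sinh k\kappa$ is bounded and even in $k$. Pairing $k$ with $-k$ produces the summable kernel $2i\bar\lambda/(\bar\lambda^2+k^2)$.

For bounded exponents, dominated convergence now gives, up to negligible terms,

$$
\operatorname{Re}(pE,\beta)=4e_Nm\,\nu|A_\infty|^2\sum_{k>0}\frac{s_k\sinh k\kappa}{\nu^2-k^2}.
$$

Together with (E1) and (C9), this is (C12).

For large exponents, the paired sum and the unpaired term $k=-k_*$ are $O(k_*)$. Since $A\to0$, their contribution is negligible.

*The resonant term.* For large exponents only $n=k_*$ is left. By (E2) it contributes

$$
\operatorname{Re}\big[-i\,(s_{M+k_*}p_{-1}+s_{M-k_*}p_1)\,\bar\beta_{k_*}\big].
$$

Insert (C6). The part $A'\beta_{k_*}$ of $p_1$ drops out because $A'$ is real. The $A'$ part of $p_{-1}$ contributes $O(Nhe^{-\kappa N})$. The remainders in (C3) and (C6) are negligible by (C7). This leaves

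$$
m\,(s_{M-k_*}-s_{M+k_*})\operatorname{Re}(A\bar\beta_{k_*})=e_Nm\,k_*s_\infty\langle\mu^{-1}\rangle
$$

up to negligible terms, by (A1) and (C7). This is (C11), and the proof of Proposition 2 is complete. ∎
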